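# The clustered chromatic number of a minor-closed class is at most twice its defective chromatic number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Norin, Scott, Seymour and Wood conjectured that $H$-minor-free graphs can be coloured with $2\,\overline{\mathrm{td}}(H)-2$ colours so that all monochromatic components have bounded size, where $\overline{\mathrm{td}}$ denotes connected tree-depth. The best previous bound for general $H$ was $3\,\overline{\mathrm{td}}(H)-3$, due to Liu. We prove the conjecture by showing that the clustered chromatic number of every proper minor-closed class is at most twice its defective chromatic number. Both bounds are tight. The proof contracts suitably placed connected sets before choosing a defective colouring, and then splits each colour class in two using a precolouring extension theorem of Crouch and Liu.

## 1. Introduction

Graphs are finite and simple, and colourings need not be proper. A colouring has *defect* $d$ if every monochromatic component has maximum degree at most $d$. It has *clustering* $c$ if every monochromatic component has at most $c$ vertices.

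The *defective chromatic number* $\chi_\Delta(\mathcal F)$ of a class $\mathcal F$ is the least $k$ such that, for some $d$, every graph in $\mathcal F$ has a $k$-colouring with defect $d$. The *clustered chromatic number* $\chi_\star(\mathcal F)$ is defined in the same way with clustering in place of defect.

Let $\mathcal M_H$ be the class of $H$-minor-free graphs. The *closure* of a rooted tree is obtained by joining each vertex to all its ancestors. The *height* of the tree is the largest number of vertices on a root-to-leaf path. The *connected tree-depth* $\overline{\mathrm{td}}(H)$ is the least height of a rooted tree whose closure contains $H$ as a subgraph.

In 2017, Norin, Scott, Seymour and Wood [10, Conjecture 4] conjectured that
$$\chi_\star(\mathcal M_H)\le 2\,\overline{\mathrm{td}}(H)-2\qquad\text{for every graph }H.$$

### Previous results

Let $C\langle h,m\rangle$ be the closure of the complete $m$-ary tree of height $h$. Norin, Scott, Seymour and Wood [10] proved that $\chi_\star(\mathcal M_{C\langle h,3\rangle})\ge 2h-2$ for $h\geq2$, so the conjectured bound cannot be lowered. They also proved the upper bound $2^{\overline{\mathrm{td}}(H)+1}-4$, and the conjecture for $\overline{\mathrm{td}}(H)\le3$.

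Norin, Scott and Wood [11] proved the conjectured bound for classes of bounded pathwidth. Dujmović, Esperet, Morin and Wood [5] determined $\chi_\star(\mathcal M_H)$ for complete $H$.

The best general bound comes from the following theorem, which was conjectured by Ossona de Mendez, Oum and Wood [12].

**Theorem A** (Liu [7]). *For every graph $H$, $\chi_\Delta(\mathcal M_H)=\overline{\mathrm{td}}(H)-1$.*

Liu and Oum [8] proved that $H$-minor-free graphs of bounded degree are 3-colourable with bounded clustering. Hence $\chi_\star\le3\chi_\Delta$ for every proper minor-closed class, and Liu deduced that
$$\chi_\star(\mathcal M_H)\le 3\,\overline{\mathrm{td}}(H)-3 .$$
Two colours suffice when both degree and treewidth are bounded [1], so Liu also obtained the conjecture for planar $H$. To our knowledge, his general bound has not been improved.

### New results

We prove the conjecture in full.

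**Theorem 1.** *For every graph $H$, $\chi_\star(\mathcal M_H)\le 2\,\overline{\mathrm{td}}(H)-2$.*

By Theorem A, this follows from the next result.

**Theorem 2.** *For every proper minor-closed class $\mathcal F$, $\chi_\star(\mathcal F)\le 2\chi_\Delta(\mathcal F)$.*

Together with the lower bound of [10], Theorem 1 gives $\chi_\star(\mathcal M_{C\langle h,m\rangle})=2h-2$ for all $h\ge2$ and $m\ge3$. Thus Theorem 2 is tight for every positive value of $\chi_\Delta$.

Theorem 2 cannot be proved by splitting the classes of an arbitrary defective colouring in two. A class may induce a large triangular grid, which needs three colours by the Hex lemma. We show that this does not happen if the defective colouring is lifted from a suitable minor.

For a partition $\mathcal P$ of $V(G)$ into connected sets, let $G/\mathcal P$ be the minor obtained by contracting each part to a vertex.

**Theorem 3.** *For every graph $H$ and integer $d\ge1$ there are integers $b,c$ such that every $H$-minor-free graph $G$ has a partition $\mathcal P$ into connected sets of size at most $b$ with the following property. Whenever $\mathcal U\subseteq\mathcal P$ induces a subgraph of $G/\mathcal P$ of maximum degree at most $d$, the graph $G[\bigcup\mathcal U]$ has a 2-colouring with clustering $c$.*

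*Proof of Theorem 2 from Theorem 3.* Choose $H\notin\mathcal F$ and let $k=\chi_\Delta(\mathcal F)$. Choose $d\geq1$ so that every graph in $\mathcal F$ has a $k$-colouring with defect $d$. Given $G\in\mathcal F$, take $\mathcal P$ from Theorem 3. Since $G/\mathcal P\in\mathcal F$, it has a $k$-colouring with defect $d$. Apply Theorem 3 to each colour class, using disjoint pairs of colours. This gives a $2k$-colouring of $G$ with clustering $c$. ∎

### Method

The key idea of Crouch and Liu [4] is that, in a graph of bounded treewidth, every precolouring with small monochromatic components can be extended, however many vertices it colours. They use this to extend list-colourings from a surface into its vortices. We need the following special case.

**Theorem B** (Crouch and Liu [4, Corollary 1.5]). *For all $w,\Delta,c_0$ there is $c_1$ such that the following holds. If $G$ has treewidth at most $w$ and maximum degree at most $\Delta$, then every 2-colouring of an induced subgraph of $G$ with clustering $c_0$ extends to a 2-colouring of $G$ with clustering $c_1$.*

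We use Theorem B to 2-colour graphs of large treewidth. Suppose a graph of bounded degree has a set $Z$ whose deletion leaves bounded treewidth and whose closed neighbourhood has small components. Colour $Z$ black, precolour its neighbours white, and extend.

To force such sets $Z$ to exist, we first cut a surface down to bounded treewidth along small groups of paths, with different groups far apart (Section 3). We chop the paths into long segments and contract each segment (Section 4). In a colouring of the contracted graph with defect $d$, each segment is attached to the rest of its colour class in only a few places. These places, together with the gaps between segments, form $Z$. Sections 5 and 6 carry this out along the tree-decomposition given by the graph minor structure theorem.

## 2. Preliminaries

For $S\subseteq V(G)$, let $N^r_G[S]$ be the set of vertices at distance at most $r$ from $S$. Put $N_G[S]=N_G^1[S]$ and $N_G(S)=N_G[S]\setminus S$. If $G$ has maximum degree at most $\Delta$, where $\Delta\ge2$, then $|N^3_G[S]|\le\Delta^4|S|$. We identify components and paths with their vertex sets when convenient. Two vertex sets *touch* if they intersect or are joined by an edge.

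Let $(X_t:t\in V(T))$ be a tree-decomposition of $G$; bags may be empty. The *adhesion set* of an edge $tt'$ of $T$ is $X_t\cap X_{t'}$, and the *adhesion* is the largest size of such a set. The *torso* at $t$ is obtained from $G[X_t]$ by making the adhesion set of each edge at $t$ a clique. We use these standard facts.

- The nodes whose bags meet a given connected set form a subtree.
- Every clique lies in a bag.
- The adhesion set of an edge $e$ of $T$ meets every path of $G$ between bags on opposite sides of $e$.
- For each $R\subseteq V(G)$ there is a bag $X$ such that every component of $G-X$ contains at most $|R|/2$ vertices of $R$.

A graph $\Gamma$ is *$p$-nearly embeddable* if $\Gamma=\Gamma_0\cup\Gamma_1\cup\dots\cup\Gamma_r$ for some $r\le p$, where the following hold.

- $\Gamma_0$ is embedded in a surface of Euler genus at most $p$, and the *vortices* $\Gamma_1,\dots,\Gamma_r$ are pairwise vertex-disjoint.
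- There are $r$ disjoint closed discs in the surface. The $j$th disc meets $\Gamma_0$ exactly in the vertices of $V(\Gamma_0)\cap V(\Gamma_j)$, which lie on its boundary in the order $x_{j,1},\dots,x_{j,n_j}$.
- Each vortex $\Gamma_j$ has a path-decomposition $(B_{j,1},\dots,B_{j,n_j})$ with $x_{j,i}\in B_{j,i}$ and $|B_{j,i}|\le p$ for all $i$.

**Theorem C** (Robertson and Seymour [13]). *For every $H$ there is $p\geq1$ such that every $H$-minor-free graph has a tree-decomposition of adhesion at most $p$ in which each torso becomes $p$-nearly embeddable after deleting at most $p$ vertices.*

We also use a standard consequence of the separator theorem for graphs with an excluded minor.

**Theorem D** (Alon, Seymour and Thomas [2]). *For every $g$ there is $\kappa$ such that every $n$-vertex graph of Euler genus at most $g$ has a tree-decomposition with bags of size at most $\kappa\sqrt n$.*

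## 3. Cutting a surface along distant paths

In a forest whose components are rooted, a *root path* is the path from a vertex to the root of its component. The first lemma is a version of the Voronoi separators of Marx and Pilipczuk [9]. Its proof uses the dual-tree argument found in Eppstein [6].

**Lemma 4.** *For every $g$ there is $\alpha$ such that the following holds. Let $K$ have Euler genus at most $g$, and let $F$ be a spanning forest of $K$ with $m\ge1$ rooted components. Then there is a union $X$ of at most $\alpha\sqrt m$ root paths such that every component of $K-X$ contains at most $m/2$ roots.*

*Proof.* By adding vertices and edges, extend $K$ to a simplicial triangulation of a surface of Euler genus at most $g$. Extend $F$ to a spanning forest with the same roots by repeatedly attaching a new vertex as a leaf. A root path of the new forest meets the original graph in a root path of $F$. So we may assume that $K$ is a triangulation. Let it have $n$ vertices, $e$ edges and $\phi$ faces.

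Let $D$ be the graph whose vertices are the faces of $K$, two faces being adjacent if they share an edge not in $F$. It is a subgraph of the dual of $K$, so it has Euler genus at most $g$. For $v\in V(K)$, let $F_v$ be the subtree of $F$ formed by $v$ and its descendants. Let $D_v$ be the set of faces incident with a vertex of $F_v$.

We claim that $D_v$ is connected in $D$. Walk once around the boundary of a thin disc neighbourhood of $F_v$. This closed curve visits exactly the faces in $D_v$. The only edge of $F$ that it can cross is the edge from $v$ to its parent, and it crosses that edge only once. This proves the claim.

Since $K$ is connected and adjacent vertices share a face, the claim implies that $D$ is connected. By Euler's formula, its cycle rank is
$$|E(D)|-|V(D)|+1=e-(n-m)-\phi+1\le m+g-1 .$$

Starting from $D$, repeatedly contract an edge incident with a vertex of degree at most 2, discarding parallel edges. This does not increase the cycle rank, and it preserves $\max\{\mathrm{tw},2\}$. We end with a single vertex or a graph of minimum degree at least 3. In the latter case the bound on the cycle rank shows that there are at most $2(m+g)$ vertices. By Theorem D, the graph $D$ therefore has a tree-decomposition with bags of size at most $\frac{\alpha}{3}\sqrt m$, where $\alpha$ depends only on $g$.

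In each bag, replace each face by the three root paths from its corners. A vertex $v$ now occurs exactly in the bags that met $D_v$, and these form a non-empty subtree. The two ends of an edge occur together in any bag that contained a face incident with that edge. So we have a tree-decomposition of $K$ in which each bag is a union of at most $\alpha\sqrt m$ root paths. One of its bags is the required set $X$. ∎

A *$q$-bundle* in a graph $\Gamma$ is a pair $(P,f)$ such that

- $f:V(\Gamma)\to\mathbb Z_{\ge0}$ satisfies $|f(u)-f(v)|\le1$ for every edge $uv$, and
- $P$ is the union of the vertex sets of at most $q$ paths, called *strands*, along each of which $f$ is strictly increasing.

The strands need not be disjoint. We call $f(v)$ the *level* of $v$.

**Lemma 5.** *For all $g,p$ there is $q$ such that the following holds. Let $K$ have Euler genus at most $g$, and let $R\subseteq V(K)$ with $|R|\le p$. Then $K$ has $q$-bundles $(P_1,f_1),\dots,(P_n,f_n)$ such that*

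1. *$f_i\ge6$ on $P_i$, and $f_i=0$ on $R\cup P_1\cup\dots\cup P_{i-1}$, for each $i$;*
2. *$K-(P_1\cup\dots\cup P_n)$ has a tree-decomposition with bags of size at most $2q$.*

*Proof.* Take $\alpha$ from Lemma 4. Choose $q\ge p$ so large that $a:=\alpha\sqrt q+1$ satisfies $7a\le q/2$.

We grow a set $\Omega\supseteq R$ of processed vertices. With it we maintain a sequence of bundles satisfying (1), with union $\Pi\subseteq\Omega$, and a tree-decomposition of $K[\Omega\setminus\Pi]$ with bags of size at most $2q$.

A *cell* is either a single vertex of $\Omega\setminus\Pi$ or a component of some $K[P_i]$. The cells partition $\Omega$ into connected sets. We maintain the following invariant.

> $(\ast)$ For every component $C$ of $K-\Omega$, the set $N_K(C)$ meets at most $q$ cells, and $N_K(C)\setminus\Pi$ lies in a bag.

Initially $\Omega=R$, there are no bundles, and $R$ is the only bag. While $\Omega\ne V(K)$, choose a component $C$ of $K-\Omega$. If $N_K(C)=\emptyset$, add one vertex $v$ of $C$ to $\Omega$ and attach a new bag $\{v\}$ anywhere. This preserves $(\ast)$.

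Suppose instead that $N_K(C)\neq\emptyset$. Take the subgraph induced by $C$ and the cells meeting $N_K(C)$, and contract each of these cells to a vertex, called a root. The resulting minor $K'$ of $K$ has at most $q$ roots. Let $F$ be a breadth-first spanning forest of $K'$ grown from the roots, and define
$$f(v)=\operatorname{dist}_K\bigl(v,\;V(K)\setminus C\bigr)\qquad(v\in V(K)).$$
For $v\in C$, the value $f(v)$ is the depth of $v$ in $F$.

Apply Lemma 4 to $K'$ and $F$, and add one further root path starting in $C$. We obtain a union $X$ of at most $a$ root paths such that $X\cap C\ne\emptyset$ and every component of $K'-X$ contains at most $q/2$ roots. Put
$$P=\{v\in X\cap C: f(v)\ge6\},\qquad S=(X\cap C)\setminus P .$$
Then $|S|\le5a$, and $(P,f)$ is a bundle in $K$ with at most $a\le q$ strands. Since $f=0$ on $\Omega$, appending this bundle preserves (1).

Attach a new bag $(N_K(C)\setminus\Pi)\cup S$ to a bag containing $N_K(C)\setminus\Pi$. The new bag has size at most $q+5a\le2q$. Add $X\cap C$ to $\Omega$ and add $P$ to $\Pi$. We again have a tree-decomposition of $K[\Omega\setminus\Pi]$.

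It remains to check $(\ast)$ for a component $C'$ of $K[C\setminus X]$. The set $N_K(C')\setminus\Pi$ lies in the new bag. If an old cell meets $N_K(C')$, then its root lies either in $X$ or in the component of $K'-X$ containing $C'$. There are at most $a+q/2$ such cells. There are at most $5a+a$ new cells. The total is at most $q/2+7a\le q$.

Each step enlarges $\Omega$, so the process ends with $\Omega=V(K)$. ∎

We handle vortices by the usual device of adding a hub in each disc, as in [4, Lemma 4.4].

**Lemma 6.** *For every $p\geq1$ there are $q,w$ such that the following holds. Every subgraph $\Gamma$ of a $p$-nearly embeddable graph has $q$-bundles $(P_1,f_1),\dots,(P_n,f_n)$ such that $\operatorname{dist}_\Gamma(P_i,P_{i'})\ge6$ for $i\ne i'$, and $\Gamma-\bigcup_iP_i$ has treewidth at most $w$.*

*Proof.* Deleting edges preserves near-embeddability, and deleting isolated vertices preserves the conclusion. So we may assume that $\Gamma$ is itself $p$-nearly embeddable. We use the notation of Section 2.

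Form $K$ from $\Gamma_0$ as follows. Inside the $j$th disc, add a hub adjacent to $x_{j,1},\dots,x_{j,n_j}$, and add any missing edges of the path $x_{j,1}\dots x_{j,n_j}$. Then $K$ has Euler genus at most $p$. Apply Lemma 5 with $R$ the set of hubs, and put $\Pi=\bigcup_iP_i$.

Each $f_i$ is 0 on the hubs, so it is 0 or 1 on their neighbours. Hence $\Pi$ avoids all these vertices, and the strands are paths of $\Gamma_0$. Discard the hubs and extend each $f_i$ by 0 to $V(\Gamma)\setminus V(\Gamma_0)$. It takes only the values 0 and 1 on each vortex, so $(P_i,f_i)$ is a $q$-bundle in $\Gamma$. For $i'<i$ we have $f_i=0$ on $P_{i'}$ and $f_i\ge6$ on $P_i$. This gives the distance bound.

In the tree-decomposition of $K-\Pi$, delete the hubs and replace each occurrence of $x_{j,h}$ by $B_{j,h}$. A vertex $v$ of the vortex $\Gamma_j$ now occurs exactly in the bags that met $\{x_{j,h}:v\in B_{j,h}\}$, which is a non-empty connected set in $K-\Pi$. Every edge of $\Gamma-\Pi$ is covered. So this is a tree-decomposition of $\Gamma-\Pi$, and we may take $w=2pq$. ∎

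## 4. The sets to be contracted

An edge of a torso need not be an edge of the graph, so the strands cannot be contracted directly. We will work with only those torso edges that can be replaced by short paths.

Let $J$ be a graph and $Y\subseteq V(J)$. Let $\Gamma(J,Y)$ be obtained from $J[Y]$ by making $N_J(Q)$ a clique for every component $Q$ of $J-Y$. Call $(J,Y)$ a *$p$-patch* if

- every vertex of $J$ is at distance at most 3 from $Y$;
- $|N_J(Q)|\le p$ for every component $Q$ of $J-Y$;
- $\Gamma(J,Y)$ is a subgraph of a $p$-nearly embeddable graph.

The *shadow* of a vertex $x$ of $J$ is $\operatorname{sh}(x)=\{x\}$ if $x\in Y$, and $\operatorname{sh}(x)=N_J(Q)$ if $x$ lies in a component $Q$ of $J-Y$. The shadow of a set is the union of the shadows of its vertices.

For a patch, with $\Gamma=\Gamma(J,Y)$, the following are immediate.

**(P1)** If $y,y'\in Y$, then $\operatorname{dist}_\Gamma(y,y')\le\operatorname{dist}_J(y,y')$.

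**(P2)** If two sets touch in $J$, then their shadows touch in $\Gamma$.

**Lemma 7.** *For all $p,d\ge1$ there are $b,w$ such that the following holds. For every $p$-patch $(J,Y)$, with $\Gamma=\Gamma(J,Y)$, there are a set $\Pi\subseteq Y$ and a family $\mathcal D$ of subsets of $V(J)$, called beads, with these properties.*

**(B1)** *$\Gamma-\Pi$ has treewidth at most $w$.*

**(B2)** *Each bead is connected in $J$, meets $Y$, and has at most $b$ vertices. No two beads touch in $J$.*

**(B3)** *Let $I$ be an induced subgraph of $J$, and write $\partial D=N_I(D\cap V(I))$. Suppose that $|\operatorname{sh}(\partial D)|\le pd$ for every bead $D$. Then there is $Z\subseteq Y\cap V(I)$ such that*

- *(a) every component of $I-Z$ that meets $\Pi$ is contained in a bead;*
- *(b) every component of $I[N_I[Z]]$ contains at most $3b$ vertices of $Z$.*

*Proof.* Take $q$, $w$ and the bundles of $\Gamma$ from Lemma 6, and let $\Pi$ be the union of the bundles. Then (B1) holds. Put
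$$\ell=9pqd+6,\qquad b=7pq\ell,\qquad \Lambda_j=\{j\ell+3,\dots,j\ell+\ell-1\}\quad(j\in\mathbb Z).$$
Elements of different intervals $\Lambda_j$ differ by at least 4.

**The beads.** Fix a bundle $(P,f)$, and let $P^j=P\cap f^{-1}(\Lambda_j)$. A vertex of $P$ that lies in no $P^j$ is a *gap vertex*. Each strand meets $P^j$ in a possibly empty subpath with fewer than $\ell$ vertices.

For each edge $uv$ of a strand with $u,v\in P^j$, choose a $u$–$v$ path $R_{uv}$ in $J$ as follows. If $uv\in E(J)$, take this edge. Otherwise $u,v\in N_J(Q)$ for some component $Q$ of $J-Y$, and we take a shortest $u$–$v$ path in the connected graph $J[Q\cup N_J(Q)]$. This graph is covered by its balls of radius 3 centred at the at most $p$ vertices of $N_J(Q)$. A shortest path has at most 7 vertices in each such ball. So in both cases $R_{uv}$ has at most $7p$ vertices.

Let $\widehat P^j$ be the union of $P^j$ and these paths. Then $|\widehat P^j|\le b$. The graph $J[\widehat P^j]$ has at most $q$ components, and each meets $P^j\subseteq Y$. The beads are these components, taken over all bundles and all $j$.

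Since each $N_J(Q)$ is a clique of $\Gamma$,
$$\operatorname{sh}(\widehat P^j)\subseteq N_\Gamma[P^j]. \tag{4.1}$$
Two sets of the form $P^j$ that come from different bundles, or from different values of $j$, are at distance at least 4 in $\Gamma$. By (4.1) and (P2), the corresponding sets $\widehat P^j$ do not touch in $J$. This proves (B2).

**The set $Z$.** Let $I$ be as in (B3). For a bead $D$, put
$$Z_D=D\cap V(I)\cap N_\Gamma[\operatorname{sh}(\partial D)]\subseteq Y .$$
For a bundle $(P,f)$, let $Z(P)$ consist of its gap vertices that lie in $I$, together with the sets $Z_D$ for its beads $D$. Let $Z$ be the union of all the sets $Z(P)$.

**Proof of (a).** Let $y\in\Pi$ be a vertex of $I-Z$. It is not a gap vertex, so it lies in a bead $D$. Suppose that its component in $I-Z$ is not contained in $D$. Then $I-Z$ has a path from $y$ to a vertex $x\in\partial D$ with all vertices other than $x$ in $D$.

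Let $y'$ be the last vertex of $Y$ on this path before $x$. If $x\in Y$, then $y'x\in E(\Gamma)$. If $x\notin Y$, then $y'\in\operatorname{sh}(x)$. In both cases $y'\in Z_D$, a contradiction.

**Proof of (b).** Let $Z'$ be the set of vertices of $Z$ in one component of $I[N_I[Z]]$. Any two vertices of $Z'$ are linked by a sequence in $Z'$ whose consecutive terms are at distance at most 3 in $I$. By (P1), consecutive terms are also at distance at most 3 in $\Gamma$.

By (4.1) we have $Z(P)\subseteq N_\Gamma[P]$ for each bundle. Different bundles are at distance at least 6. Hence $Z'\subseteq Z(P)$ for a single bundle $(P,f)$. The levels of consecutive terms of the sequences above differ by at most 3.

Call a level *occupied* if it is the level of a vertex of $Z(P)$. By (4.1), the vertices of $\widehat P^j\cap Y$ have levels between $j\ell+2$ and $j\ell+\ell$. So a level in $\Lambda_j$ can be occupied only by a vertex of $Z_D$ for one of the at most $q$ beads $D\subseteq\widehat P^j$.

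Each $Z_D$ occupies at most $3|\operatorname{sh}(\partial D)|\le3pd$ levels. Thus at most $3pqd$ levels of $\Lambda_j$ are occupied. Since $|\Lambda_j|=3(3pqd+1)$, we can choose three consecutive unoccupied levels in every $\Lambda_j$.

A sequence of occupied levels with steps of size at most 3 cannot pass such a triple. So, for some $j$, all levels of $Z'$ lie between the triples chosen in $\Lambda_j$ and $\Lambda_{j+1}$. Hence $Z'$ consists of vertices of $\widehat P^j\cup\widehat P^{j+1}$ and at most $3q$ gap vertices. Therefore $|Z'|\le2b+3q\le3b$. ∎

## 5. Gluing by precolouring extension

Colourings are glued along tree-decompositions of bounded adhesion in [3] and [4, Lemma 3.1], using buffer zones around the adhesion sets. We need a version with different local hypotheses. Theorem B lets us isolate the sets $Z$ and prescribe the colour of a buffer at the same time.

**Lemma 8.** *For all $p,a\ge1$ and $\Delta\ge2$ there is $c$ such that the following holds. Let $G$ have maximum degree at most $\Delta$ and a tree-decomposition $(X_t:t\in V(T))$ of adhesion at most $p$. Suppose that for every $t$ there are an induced subgraph $I_t$ of $G$ and a set $Z_t\subseteq X_t\cap V(I_t)$ such that*

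**(G1)** *at most $a$ vertices of $N^3_G[X_t]$ lie outside $I_t$;*

**(G2)** *$I_t-Z_t$ has treewidth at most $a$;*

**(G3)** *every component of $I_t[N_{I_t}[Z_t]]$ has at most $a$ vertices.*

*Then $G$ has a 2-colouring with clustering $c$.*

*Proof.* Let $s=2p\Delta^4$. Let $c_1\ge a$ be given by Theorem B for treewidth $a$, maximum degree $\Delta$ and $c_0=\max\{a,s\}$. Put
$$\beta=s+2ps^2\Delta^4+2sa,\qquad c=\beta(1+\Delta c_1).$$
We prove the following statement by induction on $|V(C)|$.

> For every induced subgraph $C$ of $G$ and every $S\subseteq V(C)$ with $|S|\le s$, there is a black–white colouring of $C$ with clustering $c$ in which $S$ is black.

We may assume that $C$ is non-empty and, by adding a vertex if necessary, that $S\ne\emptyset$.

Root $T$. For each vertex of $S$, choose a node whose bag contains it. Let $M$ be the closure of the chosen set of nodes under lowest common ancestors. Then $|M|\le2s$, and each component of $T-M$ is joined to $M$ by at most two edges. Put
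$$X=V(C)\cap\bigcup_{t\in M}X_t .$$
Let $L_i$ be the set of vertices at distance exactly $i$ from $X$ in $C$.

If $Q$ is a component of $C-X$, then the nodes whose bags meet $Q$ lie in one component of $T-M$. So $N_C(Q)$ is covered by at most two adhesion sets. Consequently
$$|L_i\cap Q|\le2p\Delta^i\le s\qquad(1\le i\le4). \tag{5.1}$$

Let $C_0=C[L_0\cup L_1\cup L_2\cup L_3]$. We first colour $C_0$ with clustering $c$ so that $S$ is black and $L_3$ is white.

**Separating the nodes of $M$.** For each pair of distinct nodes of $M$, choose an edge on the path of $T$ between them. Let $E$ be the union of the adhesion sets of the chosen edges, so $|E|\le2ps^2$. Put
$$B=S\ \cup\ N^3_G[E]\ \cup\ \bigcup_{t\in M}\bigl(N^3_G[X_t]\setminus V(I_t)\bigr).$$
By (G1), $|B|\le\beta$.

For $t\in M$, let $C_t$ be the subgraph induced by $(V(C_0)\setminus B)\cap N^3_G[X_t]$. It is an induced subgraph of $I_t$. The graphs $C_t$ cover $V(C_0)\setminus B$.

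No two of them touch. Indeed, suppose that $v\in V(C_t)$ and $v'\in V(C_{t'})$ are equal or adjacent, where $t\ne t'$. Then $G$ has a walk from $X_t$ to $X_{t'}$ inside $N^3_G[\{v,v'\}]$. This walk meets $E$, so $v$ or $v'$ lies in $B$, a contradiction.

**Colouring $C_0$.** Fix $t\in M$ and put
$$Z=Z_t\cap V(C_t),\qquad W=N_{C_t}(Z)\cup\bigl(L_3\cap V(C_t)\bigr).$$
Since $Z\subseteq L_0$, the set $W$ is disjoint from $Z$. Also $N_{C_t}(Z)\subseteq L_0\cup L_1$, so $N_{C_t}(Z)$ does not touch $L_3$. By (G3) and (5.1), every component of $C_t[W]$ has at most $\max\{a,s\}$ vertices.

Precolour $W$ white. By (G2) and Theorem B, this extends to a 2-colouring of $C_t-Z$ with clustering $c_1$. Now colour $Z$ black. All of $N_{C_t}(Z)$ is white, and by (G3) the components of $C_t[Z]$ have at most $a\le c_1$ vertices. So $C_t$ is coloured with clustering $c_1$.

Doing this for every $t\in M$ colours $C_0-B$ with clustering $c_1$. Colour each vertex of $B\cap V(C_0)$ white if it lies in $L_3$, and black otherwise. A monochromatic component that meets $B$ has at most $|B|(1+\Delta c_1)\le c$ vertices. Thus $C_0$ has clustering $c$, the set $L_3$ is white, and $S\subseteq B\cap L_0$ is black.

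**Colouring the rest.** For each component $Q$ of $C-X$, apply the induction hypothesis to $C[Q\setminus V(C_0)]$ with the set $L_4\cap Q$. This is allowed by (5.1) and because $X\neq\emptyset$.

No two of these graphs touch. Every edge between one of them and $C_0$ joins a black vertex of $L_4$ to a white vertex of $L_3$. So the combined colouring of $C$ has clustering $c$. ∎

## 6. Proof of Theorem 3

Take $p$ from Theorem C, and take $b,w$ from Lemma 7 applied to $p$ and $d$. Let $G$ be $H$-minor-free, and let $(X_t:t\in V(T))$ be a tree-decomposition given by Theorem C. For each $t$, choose $A_t\subseteq X_t$ with $|A_t|\le p$ such that the torso at $t$, with $A_t$ deleted, is $p$-nearly embeddable.

Root $T$, and let $T_t$ be the subtree formed by $t$ and its descendants. Let $V_t$ be the union of the bags of $T_t$. Let $S_t$ be the adhesion set of the edge from $t$ to its parent, with $S_t=\emptyset$ at the root. Put $V_t^\circ=V_t\setminus S_t$. Then
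$$N_G(V_t^\circ)\subseteq S_t,\qquad\text{and}\qquad V_t^\circ\cap X_{t'}=\emptyset\ \text{ for all }t'\notin V(T_t). \tag{6.1}$$

### The partition

We process the nodes of $T$, ancestors first, and choose a family $\mathcal D_t$ of beads at each node $t$.

Let $B_t$ be the union of $A_t$, $S_t$, and all beads chosen at proper ancestors of $t$ that meet $V_t$. Put
$$Y_t=X_t\setminus B_t,\qquad J_t=G\bigl[N^3_{G-B_t}[Y_t]\bigr].$$
Since $S_t\subseteq B_t$, (6.1) gives $V(J_t)\subseteq V_t^\circ$.

Each component $Q$ of $J_t-Y_t$ is a connected subset of $V_t\setminus X_t$. So it lies in $V_u^\circ$ for a unique child $u$ of $t$, and $N_{J_t}(Q)\subseteq S_u$. Hence $\Gamma_t=\Gamma(J_t,Y_t)$ is a subgraph of the torso at $t$ with $A_t$ deleted, and $(J_t,Y_t)$ is a $p$-patch. Let $\Pi_t$ and $\mathcal D_t$ be given by Lemma 7.

All the beads are pairwise disjoint. For beads chosen at the same node, this is (B2). For a node and a proper ancestor, it follows from the definition of $B_t$. For incomparable nodes, it follows from (6.1).

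Let $\mathcal P$ consist of all the beads, together with a singleton for each remaining vertex. Its parts are connected and have at most $b$ vertices.

A bead chosen at a proper ancestor $t'$ of $t$ is connected and meets $X_{t'}$. If it meets $V_t$, then by (6.1) it meets $S_t$. There are therefore at most $p$ such beads, and
$$|B_t|\le p(b+2). \tag{6.2}$$

### The colouring

Let $\mathcal U\subseteq\mathcal P$ induce a subgraph of $G/\mathcal P$ of maximum degree at most $d$. Put $U=\bigcup\mathcal U$ and $G'=G[U]$. Then $G'$ has maximum degree at most $\Delta:=(d+1)b$, and $(X_t\cap U:t\in V(T))$ is a tree-decomposition of $G'$ of adhesion at most $p$. We verify the hypotheses of Lemma 8 for this decomposition.

Fix $t$ and put
$$I_t=G\bigl[N^3_{G'-B_t}[Y_t\cap U]\bigr].$$
This is an induced subgraph of both $G'$ and $J_t$. Shadows below are taken in the patch $(J_t,Y_t)$.

**Claim.** *For every $D\in\mathcal D_t$, the set $\partial D=N_{I_t}(D\cap V(I_t))$ satisfies $|\operatorname{sh}(\partial D)|\le pd$.*

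If $D\notin\mathcal U$, then $\partial D=\emptyset$. If $D\in\mathcal U$, then every part of $\mathcal P$ that meets $\partial D$ belongs to $\mathcal U$ and is adjacent to $D$ in $G/\mathcal P$. There are at most $d$ such parts. It suffices to show that each such part $W$ satisfies $|\operatorname{sh}(W\cap V(J_t))|\le p$.

This is clear if $W$ is a singleton, so let $W$ be a bead. It is not in $\mathcal D_t$, by (B2). It was not chosen at a proper ancestor of $t$ or at a node incomparable with $t$, because such beads avoid $J_t$. So it was chosen at a proper descendant of $t$, and $W\subseteq V_u^\circ$ for some child $u$ of $t$. Then $\operatorname{sh}(W\cap V(J_t))\subseteq S_u$. This proves the claim.

By the claim, (B3) applies to $I_t$ and gives a set $Z_t\subseteq Y_t\cap V(I_t)\subseteq X_t\cap U$.

**Condition (G1).** Let $v\in N^3_{G'}[X_t\cap U]$ lie outside $I_t$. A path of length at most 3 in $G'$ from $v$ to $X_t\cap U$ must meet $B_t$. So $v\in N^3_{G'}[B_t\cap U]$. By (6.2), there are at most $p(b+2)\Delta^4$ such vertices.

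**Condition (G2).** By (B3)(a), every component of $I_t-Z_t$ either has at most $b$ vertices or is a subgraph of $I_t-\Pi_t$. So it suffices to bound the treewidth of $I_t-\Pi_t$.

Let $Q$ be a component of $J_t-Y_t$. Each vertex of $Q\cap V(I_t)$ is joined to $Y_t$ by a path of length at most 3 in $I_t$, and this path meets $N_{J_t}(Q)$. Hence $|Q\cap V(I_t)|\le p\Delta^4$.

By (B1), the graph $\Gamma_t-\Pi_t$ has a tree-decomposition of width at most $w$. For each $Q$, the clique $N_{J_t}(Q)\setminus\Pi_t$ lies in some bag. Attach to that bag the new bag
$$\bigl(N_{J_t}(Q)\setminus\Pi_t\bigr)\cup\bigl(Q\cap V(I_t)\bigr).$$
Restricting all bags to $V(I_t)$ gives a tree-decomposition of $I_t-\Pi_t$. Therefore
$$\mathrm{tw}(I_t-Z_t)\le\max\{b,\;w,\;p+p\Delta^4\}.$$

**Condition (G3).** By (B3)(b), every component of $I_t[N_{I_t}[Z_t]]$ contains at most $3b$ vertices of $Z_t$. So it has at most $3b(\Delta+1)$ vertices.

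Thus (G1)–(G3) hold with
$$a=\max\{\,w,\ p(b+2)\Delta^4,\ 3b(\Delta+1)\,\}.$$
The numbers $p$, $\Delta$ and $a$ depend only on $H$ and $d$. By Lemma 8, $G'$ has a 2-colouring whose clustering is bounded in terms of $H$ and $d$. This proves Theorem 3, and with it Theorems 2 and 1. ∎
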